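\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Broadband Bragg Reflection with Exponentially Small Loss\\ from Tapered Chains of Atoms Near a Nanoscale Waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that a chain of $N$ atoms near a nanofiber can reflect guided light with a loss that falls faster than any power of $N$, however weak or chiral the coupling, provided both directions are coupled. The chain is periodic, and its level shifts are tapered so that emission into free space cancels by interference. Over a band of width $W$ larger than a constant times $\ln N$, the reflectance satisfies $1-R\le Ce^{-N\gamma/W}$, where $\gamma$ is the smaller of the two guided decay rates. No choice of axial positions and shifts can increase this exponent by more than a factor $2\pi$. For symmetric coupling we also obtain the exact maximum reflectance at one frequency. With the coupling reported for a 2000-atom mirror of 75\% peak reflectance, 120 ideally placed and tuned atoms give $1-R<3\times10^{-5}$.
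\end{abstract}

\maketitle

Atoms coupled to a one-dimensional waveguide can act as mirrors, a basic element of proposed cavities and quantum networks \cite{Chang2012,Review}. Bragg reflection from nanofiber-trapped atoms was observed in 2016 \cite{Corzo,Sorensen}. Corzo \textit{et al.} reached a reflectance $R=0.75\pm0.06$ with about 2000 atoms and showed that the chirality of the guided mode reshapes the spectrum \cite{Corzo}. Recent experimental work still takes this value as its reference \cite{Takahata}.

Such mirrors are limited by scattering out of the fiber. If each atom emits independently into free space, the loss $1-R$ of a commensurate chain decreases as $1/N$ \cite{Chang2012}, and chirality suppresses the resonant reflection \cite{LeKien}. Graded transition frequencies \cite{Wang} and graded couplings \cite{Lee} have been used to widen the reflection band, the latter in a model without free-space emission.

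Free-space emission is, however, collective \cite{Asenjo,Svendsen,Jimenez}. Asenjo-Garcia \textit{et al.} used this ``selective radiance'' to obtain exponentially small errors in photon storage \cite{Asenjo}. For a uniform mirror with symmetric coupling, they found numerically a loss at the best frequency that follows a steep power law in $N$, and they identified impedance mismatch as the obstacle. To our knowledge, this is the best scaling reported for a nanofiber atomic mirror.

In this Letter, we remove that mismatch and prove a loss below every power law. The bound holds throughout a frequency band and for any degree of chirality short of one-way coupling. For wide bands its exponent is optimal up to a numerical factor. We then solve the single-frequency problem exactly for symmetric coupling.

We consider $N$ two-level atoms with identical dipoles, fixed at distinct positions $z_j$ on a line parallel to the fiber. Atom $j$ has transition frequency $\omega_0-\Delta_j$, and a weak guided probe has frequency $\omega_0+\delta$. The guided wave number $\beta$ exceeds the vacuum wave number $k_0$. Each atom decays at rates $\gamma_f>0$ and $\gamma_b>0$ into the forward and backward modes, and we set $\gamma=\min(\gamma_f,\gamma_b)$. In the Markov approximation the dipole amplitudes obey \cite{Asenjo,Jimenez}
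\begin{equation}
(\delta+\Delta_j)p_j=v_j+\sum_l\big[G_{jl}+K(z_j-z_l)\big]p_l,\qquad v_j=\sqrt{\gamma_f}\,e^{i\beta z_j}.
\label{model}
\end{equation}
The guided coupling $G_{jl}$ equals $-i\gamma_fe^{i\beta|z_j-z_l|}$ for $z_j>z_l$, $-i\gamma_be^{i\beta|z_j-z_l|}$ for $z_j<z_l$, and $-i(\gamma_f+\gamma_b)/2$ for $j=l$. With $u_j=\sqrt{\gamma_b}\,e^{-i\beta z_j}$, the transmission and reflection amplitudes are
\begin{equation}
t=1-iv^\dagger p,\qquad r=-iu^\dagger p,\qquad R=|r|^2 .
\end{equation}

The kernel $K$ contains all nonguided couplings, both coherent and dissipative, with $K(0)=-i\Gamma'/2$. We assume three properties.
\begin{enumerate}
\item[(i)] Radiation modes have axial wave numbers $|k|\le k_0$. That is, $i[K(z)-K(-z)^*]=\int_{-k_0}^{k_0}\rho(k)e^{ikz}dk$, with $\rho\ge0$ and $\int\rho=\Gamma'>0$.
\item[(ii)] $|K(z)|\le\mathrm{const}/|z|$ for $|z|\ge\pi/2\beta$.
\item[(iii)] Near $\theta=0$, the lattice sum $\kappa(\theta)=\sum_{m\in\mathbb Z}(-1)^mK(md)e^{-im\theta}$ extends to a bounded analytic function in a complex disc. The radius and the bound are uniform for $d$ near $\pi/\beta$.
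\end{enumerate}
These properties hold in the common approximation where $K$ is the vacuum dipole-dipole interaction. In that case $\kappa$ is a sum of polylogarithms whose only real singularities are the light lines. For the full fiber Green function, (i) is exact. Properties (ii) and (iii) then express its standard structure, with guided poles at $\pm\beta$ and branch points at $\pm k_0$, and we take them as part of the model.

Two limits, derived in S1, set the scale. First, if $K$ is replaced by independent decay at rate $\Gamma'$, then for all positions and shifts
\begin{equation}
1-R\ge\frac{1}{1+N\gamma/\Gamma'} .
\label{indep}
\end{equation}
The chiral parameters of Ref.~\cite{Corzo} give $N\gamma/\Gamma'\simeq3.3$, hence $R<0.77$. The measured value is already at this ceiling within its uncertainty. Second, even with collective emission, every chain obeys the Bode--Fano-type bound \cite{Fano}
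\begin{equation}
\max_{|\delta|\le W/2}\,[1-R(\delta)]\ge e^{-2\pi N\gamma/W}.
\label{fano}
\end{equation}

We now construct a chain that passes the first limit and comes within a factor $2\pi$ of the exponent in the second. As in Ref.~\cite{Corzo}, the period is slightly longer than the Bragg period and the probe is blue-detuned from the atoms. We take
\begin{equation}
z_j=jd,\qquad \beta d=\pi+\varepsilon,\qquad \varepsilon=\frac{\sqrt{\gamma_f\gamma_b}}{W},\qquad
\Delta_j=\frac{\Delta}{\chi_j},\qquad \Delta=\frac{\gamma_f+\gamma_b}{2\varepsilon}.
\label{design}
\end{equation}
The profile $\chi_j$ equals one over at least 99\% of the chain and falls smoothly toward zero at both ends. To define it, let $\xi=\gamma/\sqrt{\gamma_f\gamma_b}\in(0,1]$ and $\ell=\xi N/(400\ln N)$. Let $B_q$ be the uniform probability distribution on $\{0,\dots,\lceil2\ell/q\rceil-1\}$. Then
\begin{equation}
\chi=\mathbf 1_{\{1,\dots,N-n\}}*B_1*B_2*\cdots,\qquad n=\sum_{q\ge1}\big(\lceil2\ell/q\rceil-1\big).
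\label{profile}
\end{equation}
Only the factors with $q<2\ell$ are nontrivial. This repeated averaging is the classical construction of Denjoy--Carleman cutoff functions \cite{Hormander}.

\textit{Theorem 1.} There are constants $C$, $W_0$ and $N_0$, depending only on $\gamma_f$, $\gamma_b$, $\beta$ and $K$, such that for all $N\ge N_0$ and $W\ge W_0\ln N$ the chain (\ref{design}) satisfies
\begin{equation}
1-R(\delta)\le C\,e^{-N\gamma/W}\qquad\text{for every }|\delta|\le W/2 .
\label{main}
\end{equation}

The free-space rate $\Gamma'$ does not appear in the exponent. Chirality enters it only through the weaker guided rate, as it must by Eq.~(\ref{fano}). Choosing $W=W_0\ln N$ gives a loss of at most $Ce^{-cN/\ln N}$, with $c=\gamma/W_0$, on any fixed band once $N$ is large.

The mechanism is as follows. Since $d<\pi/k_0$, a dipole pattern that alternates in sign under a smooth envelope hardly radiates into free space. The taper keeps the envelope smooth, while the central section holds the probe in a band gap. Tapers are a familiar remedy for scattering loss in dielectric mirrors \cite{Lalanne}. Here the task is to control the envelope to exponential accuracy when the atoms scatter strongly and interact at long range. Sections S2--S4 do this for the full Eq.~(\ref{model}).

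The constants in Theorem 1 are not optimized, so it gives no useful number at present atom numbers. For symmetric coupling an exact result is available at every $N$. Let $\Gamma^g=vv^\dagger+uu^\dagger$ and $\Gamma^r_{jl}=i[K(z_j-z_l)-K(z_l-z_j)^*]$ be the guided and radiative decay matrices. The largest collective branching ratio into the fiber is
\begin{equation}
\eta=\max_{p\ne0}\frac{p^\dagger\Gamma^gp}{p^\dagger(\Gamma^g+\Gamma^r)p}.
\end{equation}

\textit{Theorem 2.} Let $\gamma_f=\gamma_b=\Gamma_{\rm 1D}/2$ and $K(z)=K(-z)$. For any positions and probe frequency, the maximum of $R$ over the shifts $\Delta_j$ is $\eta^2$, where an infinite shift means removing the atom. For the commensurate chain $d=\pi/\beta$,
\begin{equation}
\frac{\eta}{1-\eta}\ge\frac{\Gamma_{\rm 1D}}{\Gamma'}\cosh^2\!\Big[(N-1)\,\mathrm{artanh}\Big(\cos\frac{\pi k_0}{2\beta}\Big)\Big].
\label{cheb}
\end{equation}

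The proof and the optimal shifts are given in S5. They use two known tools: Chebyshev array patterns \cite{Dolph}, and the tuning of individual resonators to support a prescribed real current \cite{Harrington,Makarov}. Take $\Gamma_{\rm 1D}/\Gamma'=0.007$ as in Ref.~\cite{Corzo}, and $\beta/k_0=1.05$, a conservative value for its 400-nm fiber. Equation~(\ref{cheb}) then guarantees $R\ge0.85$ for 60 atoms and $1-R<3\times10^{-5}$ for 120 atoms.

These results describe an ideal chain. They require full filling, pinned atoms and site-dependent shifts, which in Eq.~(\ref{design}) become exponentially large at the very ends. The experiment of Ref.~\cite{Corzo} had a filling factor of about 0.3 and multilevel atoms. Any residual independent loss at rate $\Gamma_*$ restores the floor (\ref{indep}), with $\Gamma_*$ in place of $\Gamma'$.

In conclusion, tapered level shifts let a weakly and chirally coupled chain reflect a whole band with a loss below any power of $1/N$. For $W\ge W_0\ln N$, the best achievable loss lies between $e^{-2\pi N\gamma/W}$ and $Ce^{-N\gamma/W}$. The sharp constant remains open, as does the need for the logarithm at fixed bandwidth.

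\appendix

\section{S1. Energy balance and general limits}

Let $H=G+K-\mathrm{diag}(\Delta_j)$, and let $V=(v,u)$ be the $N\times2$ coupling matrix. Then $i(H-H^\dagger)=VV^\dagger+\Gamma^r$. By (i),
\begin{equation}
p^\dagger\Gamma^rp=\int_{-k_0}^{k_0}\rho(k)\Big|\sum_jp_je^{-ikz_j}\Big|^2dk,
\label{rad}
\end{equation}
which is positive for $p\neq0$. All eigenvalues of $H$ therefore lie in the lower half-plane, and Eq.~(\ref{model}) has a unique solution.

For an input $c\in\mathbb C^2$, the dipoles are $p=(\delta-H)^{-1}Vc$ and the output is $Sc=c-iV^\dagger p$. The imaginary part of $p^\dagger(\delta-H)p=p^\dagger Vc$ gives $|Sc|^2=|c|^2-p^\dagger\Gamma^rp$. Thus $S$ is a contraction, and for a probe from the left
\begin{equation}
1-R=|t|^2+p^\dagger\Gamma^rp.
\label{balance}
\end{equation}

Suppose that $\Gamma^r\ge\Gamma_*\mathbf 1$. The Cauchy--Schwarz inequality gives $R\le N\gamma_b|p|^2$ and $|1-t|^2\le N\gamma_f|p|^2$. Hence
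\[
1-R\ge\frac{\Gamma_*}{N\gamma_b}R,\qquad
1-R\ge|t|^2+\frac{\Gamma_*}{N\gamma_f}|1-t|^2\ge\frac1{1+N\gamma_f/\Gamma_*}.
\]
With $\Gamma_*=\Gamma'$, these two inequalities prove Eq.~(\ref{indep}).

Let $t_f=t$ and $t_b$ be the transmission amplitudes in the two directions. Each shares a row or a column of $S$ with $r$, so $1-R\ge|t_{f,b}|^2$. The determinant lemma gives
\[
t_f=\frac{\det(\delta-H-ivv^\dagger)}{\det(\delta-H)}=\prod_q\frac{\delta-\mu_q}{\delta-\lambda_q},
\]
and taking traces gives $\sum_q\mathrm{Im}(\mu_q-\lambda_q)=N\gamma_f$. Integrating each factor over a symmetric interval and passing to the limit,
\[
\int_{-\infty}^\infty\ln|t_f|^{-2}d\delta=2\pi\sum_q\big(|\mathrm{Im}\,\lambda_q|-|\mathrm{Im}\,\mu_q|\big)\le2\pi N\gamma_f .
\]
The same holds for $t_b$ with $\gamma_b$. Both integrands are nonnegative, and Eq.~(\ref{fano}) follows.

\section{S2. Propagation through the tapered chain}

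In S2--S4, we fix $|\delta|\le W/2$. The letter $C$ denotes constants independent of $N$, $W$, $\delta$, $W_0$ and $N_0$. Taking $W_0$ and $N_0$ large makes $\varepsilon$ and $\varepsilon\ln N$ as small as needed. We write $\nabla f_j=f_{j+1}-f_j$.

The profile (\ref{profile}) satisfies $0\le\chi\le1$. It is positive exactly on $1\le j\le N$ and equals one on the plateau $n+1\le j\le N-n$. Moreover,
\begin{equation}
n\le2\ell(1+\ln2\ell)\le\frac{\xi N}{200},\qquad \|\nabla^m\chi\|_\infty\le\frac{m!}{\ell^m}\quad(m\ge0).
\label{smooth}
\end{equation}
For the second bound, place one difference on each of $B_1,\dots,B_m$ and use $\|\nabla B_q\|_1\le q/\ell$.

We replace $p_j$ by $(-1)^jp_j$ and set $p_j=0$ outside the chain. The nonguided coupling becomes a convolution on $\mathbb Z$ with Fourier symbol $\kappa(\theta)$, which we still call $K$. The guided amplitudes just to the left of site $j$ are
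\[
E_j^+=e^{i\varepsilon j}-i\sqrt{\gamma_f}\sum_{l<j}e^{i\varepsilon(j-l)}p_l,\qquad
E_j^-=-i\sqrt{\gamma_b}\sum_{l\ge j}e^{i\varepsilon(l-j)}p_l .
\]
Put $Y_j=(E_j^+,E_j^-)^T$, $g=(\sqrt{\gamma_f},\sqrt{\gamma_b})^T$ and $\sigma_z=\mathrm{diag}(1,-1)$. Equation~(\ref{model}) gives, for all $j\in\mathbb Z$,
\begin{align}
Y_{j+1}&=e^{i\varepsilon\sigma_z}(Y_j-i\sigma_zg\,p_j),\label{Yeq}\\
\Delta\,p_j&=\chi_j\,(g^TY_j+h_j-\delta p_j),\qquad h=Kp-\tfrac i2(\gamma_f-\gamma_b)p.\label{peq}
\end{align}
Let $\tau=\sqrt{1-R}$. Then $|Y_j|\le\sqrt2$ for $j\le1$, and $|Y_j|=|t|\le\tau$ for $j\ge N+1$.

Set $s=2\xi/(1+\xi^2)\le1$, so that $\Delta=W/s$. The reduced detuning $x=\delta/\Delta$ then obeys $|x|\le s/2$. Eliminating $p_j$ gives
\begin{equation}
Y_{j+1}=(1+\varepsilon A_j)Y_j+e_j,\qquad |e_j|\le C\varepsilon\big(\varepsilon|Y_j|+|h_j|\big),
\label{step}
\end{equation}
where
\[
A_j=i\sigma_z\Big(1-\frac{2\chi_j}{1+x\chi_j}\,\frac{gg^T}{|g|^2}\Big),\qquad\|A_j\|\le3 .
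\]
On the plateau $A_j$ is constant, with eigenvalues
\[
\lambda_\pm=\frac1{1+x}\Big(\pm\sqrt{s^2-x^2}-i\,\frac{\gamma_f-\gamma_b}{\gamma_f+\gamma_b}\Big).
\]
Their real parts satisfy
\begin{equation}
\pm\mathrm{Re}\,\lambda_\pm\ge\frac{\sqrt3\,s/2}{1+s/2}=\frac{\sqrt3\,\xi}{1+\xi+\xi^2}\ge\frac{\xi}{\sqrt3}.
\label{gap}
\end{equation}
The probe therefore lies in a band gap. Since the eigenvalues are separated, the two eigenprojectors have norm at most $C$.

Finally, Eqs.~(\ref{Yeq}) and (\ref{peq}) give a local balance for the guided flux $\Phi_j=|E_j^+|^2-|E_j^-|^2$:
\[
\Phi_{j+1}-\Phi_j=2\,\mathrm{Im}\big[(g^TY_j)^*p_j\big]+(\gamma_f-\gamma_b)|p_j|^2=2\,\mathrm{Im}\big[p_j^*(Kp)_j\big].
\]
As $\Phi_1=\tau^2$, for every $J\ge1$ we have
\begin{equation}
\tau^2=\Phi_J-2\,\mathrm{Im}\sum_{j<J}p_j^*(Kp)_j .
\label{flux}
\end{equation}

\section{S3. Effect of the radiation modes}

We now show that $K$ acts on $p$ as a bounded, nearly local operator, up to an exponentially small remainder.

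\textit{Expansion of the kernel.} The symbol of $\nabla$ is $\zeta=e^{i\theta}-1$. By (i), $\kappa$ is real for $|\theta|<\pi-k_0d$, and by (ii), $\|\kappa\|_{L^2}\le C$. By (iii), we can fix $a\in(0,1]$ such that
\[
\kappa=\sum_{l\ge0}\kappa_l\zeta^l\quad\text{for }|\zeta|\le a,\qquad|\kappa_l|\le C(2a)^{-l},
\]
and such that $\kappa$ is real at real $\theta$ with $|\zeta|\le a$. Let $P_q(\zeta)=\sum_{l<q}\kappa_l\zeta^l$. For $q\ge0$ and almost all real $\theta$,
\begin{equation}
|\kappa-P_q|+|\kappa-\mathrm{Re}\,P_q|\le C(1+|\kappa|)\,|\zeta/a|^q .
\label{taylor}
\end{equation}
For $|\zeta|\le a$, this follows by summing the tail of the series. For $|\zeta|>a$, it follows by bounding $\kappa$ and each term of $P_q$ separately.

Set $M=\lfloor a\ell/9\rfloor$, which is of order $N/\ln N$. For $W_0$ and $N_0$ large,
\begin{equation}
\varepsilon N\le M/10 .
\label{scales}
\end{equation}
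Define $X=a^{-M}\|\nabla^Mp\|_1$. The Fourier transform of $p$ obeys $|\zeta/a|^M|\hat p(\theta)|\le X$. Fourier inversion and Eq.~(\ref{taylor}) then give
\begin{equation}
a^{-m}\big\|\nabla^m[K-P_{M-m}(\nabla)]p\big\|_\infty\le CX\quad(0\le m\le M),\qquad \|(K-Q)p\|_\infty\le CX .
\label{rem}
\end{equation}
Here $Q$ is the Hermitian part of $P_M(\nabla)$.

\textit{Smoothness of the dipoles.} For any weight $w_j$ with $\inf w>0$, and for $b\in\{a,a/3\}$, define
\[
\|f\|_w=\sup_j\frac{|f_j|}{w_j},\qquad [f]_{w,b}=\max_{0\le m\le M}b^{-m}\|\nabla^mf\|_w .
\]
These are finite for bounded sequences. The discrete Leibniz rule reads
\[
\nabla^m(\chi f)_j=\sum_{l=0}^m\binom ml(\nabla^l\chi)_{j+m-l}(\nabla^{m-l}f)_j .
\]
Using Eq.~(\ref{smooth}), $\binom ml\,l!\le M^l$ and $M\le b\ell/3$, we get $[\chi f]_{w,b}\le\frac32[f]_{w,b}$.

We omit the subscripts for a moment. Since $|\delta|\le\Delta/2$, Eq.~(\ref{peq}) gives
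\[
[p]\le\frac6\Delta\big(|g|[Y]+[h]\big)\le C\varepsilon\big([Y]+[Kp]+[p]\big).
\]
Equation~(\ref{Yeq}) has constant coefficients, so
\[
[Y]\le\|Y\|_w+b^{-1}\big(\varepsilon[Y]+|g|[p]\big).
\]
For small $\varepsilon$, these two inequalities combine to
\begin{equation}
[p]_{w,b}\le C\varepsilon\big(\|Y\|_w+[Kp]_{w,b}\big).
\label{reg}
\end{equation}

We apply Eq.~(\ref{reg}) twice. First take $w=1$ and $b=a/3$. Each $\nabla^mp$ with $m\le M$ is supported on at most $2N$ consecutive sites, so (ii) gives $[Kp]_{1,b}\le C\ln N\,[p]_{1,b}$. Because $\varepsilon\ln N$ is small, Eq.~(\ref{reg}) yields $[p]_{1,a/3}\le\|Y\|_\infty$. Therefore
\begin{equation}
X\le2N\,3^{-M}\|Y\|_\infty .
\label{X}
\end{equation}

Next take $b=a$ and any weight with $e^{-\varepsilon N}\le w_j\le e^{\varepsilon N}$, and put $y=\|Y\|_w$. Equations (\ref{scales}) and (\ref{X}) give, for large $N$,
\begin{equation}
Xe^{\varepsilon N}\le2N\,3^{-M}e^{2\varepsilon N}y\le e^{-M/2}y .
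\label{X2}
\end{equation}
The polynomial part of $K$ satisfies $a^{-m}\|\nabla^mP_{M-m}(\nabla)p\|_w\le\sum_l|\kappa_l|a^l[p]_{w,a}\le C[p]_{w,a}$. With Eq.~(\ref{rem}), this gives $[Kp]_{w,a}\le C[p]_{w,a}+Ce^{-M/2}y$. Substituting into Eq.~(\ref{reg}), we obtain
\begin{equation}
[p]_{w,a}\le C\varepsilon y,\qquad\|h\|_w\le C\big(\varepsilon+e^{-M/2}\big)y .
\label{hsmall}
\end{equation}

\section{S4. Field profile and reflectance}

We finish the proof of Theorem 1 with an exponential weight, in the spirit of Ref.~\cite{Combes}. Since $\xi\varepsilon=\gamma/W$, the goal is $\tau\le Ce^{-\xi\varepsilon N/2}$.

Let $\mu=0.55\,\xi$. If $\tau\le e^{-\mu\varepsilon(N-2n)}$, the goal follows from Eq.~(\ref{smooth}). Otherwise, define
\[
w_j=\begin{cases}
e^{4\varepsilon(j-1)},&1\le j\le n+1,\\[2pt]
e^{4\varepsilon n}\max\big\{e^{-\mu\varepsilon(j-n-1)},\ \tau e^{-\mu\varepsilon(N+1-n-j)}\big\},&n+1\le j\le N+1-n,\\[2pt]
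\tau e^{4\varepsilon(N+1-j)},&N+1-n\le j\le N+1,
\end{cases}
\]
and extend $w$ by constants on both sides. The formulas agree at the junctions. Neighboring weights differ by at most a factor $e^{4\varepsilon}$, and $e^{-\varepsilon N}\le w_j\le e^{\varepsilon N}$. By Eqs.~(\ref{step}) and (\ref{hsmall}),
\[
|e_j|\le\varepsilon\nu w_j,\qquad\nu=C\big(\varepsilon+e^{-M/2}\big)y .
\]

\textit{Tapers.} Put $D=\max(\sqrt2,2\nu)$. Outside the chain, $|Y_j|\le Dw_j$. In the left taper,
\[
|Y_{j+1}|\le(1+3\varepsilon)|Y_j|+\varepsilon\nu w_j,\qquad w_{j+1}\ge(1+4\varepsilon)w_j .
\]
Forward induction gives $|Y_j|\le Dw_j$ for $j\le n+1$. In the right taper,
\[
(1-3\varepsilon)|Y_j|\le|Y_{j+1}|+\varepsilon\nu w_j,\qquad w_{j+1}=e^{-4\varepsilon}w_j .
\]
Since $1-3\varepsilon-e^{-4\varepsilon}\ge\varepsilon/2$, backward induction gives $|Y_j|\le Dw_j$ for $j\ge N+1-n$.

\textit{Plateau.} Let $Y_j^\pm$ be the components of $Y_j$ along the eigenvectors with eigenvalues $\lambda_\pm$. By Eq.~(\ref{gap}), for small $\varepsilon$,
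\begin{align*}
|Y_{j+1}^-|&\le(1-0.57\xi\varepsilon)|Y_j^-|+C\varepsilon\nu w_j,\\
(1+0.57\xi\varepsilon)|Y_j^+|&\le|Y_{j+1}^+|+C\varepsilon\nu w_j .
\end{align*}
On the plateau, $1-0.55\xi\varepsilon\le w_{j+1}/w_j\le1+0.56\xi\varepsilon$. We use forward induction for $Y^-$ from $j=n+1$, and backward induction for $Y^+$ from $j=N+1-n$. This gives $|Y_j^\pm|\le C(D+\nu/\xi)w_j$.

Altogether, $y\le C(1+\nu)\le C+C(\varepsilon+e^{-M/2})y$. As $y$ is finite, we conclude that $y\le C$. Equations (\ref{X2}) and (\ref{hsmall}) become
\begin{equation}
|Y_j|\le Cw_j,\qquad|\nabla^mp_j|\le Ca^mw_j\quad(m\le M),\qquad Xe^{\varepsilon N}\le Ce^{-M/2}.
\label{fields}
\end{equation}

\textit{Flux.} The two terms in the maximum defining $w$ cross between $j=n+1$ and $j=N+1-n$. Choose a site $J$ at which they differ by at most a factor $e^{2\mu\varepsilon}$. Since $(8+2\mu)n\le0.05\,\xi N$,
\begin{equation}
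w_J^2\le C\tau\,e^{8\varepsilon n-\mu\varepsilon(N-2n)}\le C\tau\,e^{-\xi\varepsilon N/2}.
\label{wJ}
\end{equation}

In Eq.~(\ref{flux}), we have $|\Phi_J|\le Cw_J^2$. By Eqs.~(\ref{rem}), (\ref{fields}) and (\ref{scales}), replacing $K$ by $Q$ in the sum costs at most
\[
CX\|p\|_1\le CNe^{-M/2}\le Ce^{-\varepsilon N}.
\]
Let $\Pi$ be the projector on the sites $j<J$. Because $Q$ is the Hermitian part of $P_M(\nabla)$,
\[
2\,|\mathrm{Im}\langle\Pi p,Qp\rangle|=|\langle p,[\Pi,Q]p\rangle|\le\sum_{l<M}|\kappa_l|\,|\langle p,[\Pi,\nabla^l]p\rangle| .
\]
We have $([\Pi,\nabla]f)_j=\delta_{j,J-1}f_J$ and $(\nabla^\dagger f)_j=-(\nabla f)_{j-1}$. Expanding $[\Pi,\nabla^l]=\sum_{q<l}\nabla^q[\Pi,\nabla]\nabla^{l-1-q}$ and using Eq.~(\ref{fields}),
\[
|\langle p,[\Pi,\nabla^l]p\rangle|\le\sum_{q<l}|(\nabla^qp)_{J-1-q}|\,|(\nabla^{l-1-q}p)_J|\le C\,l\,a^{l-1}e^{4\varepsilon l}w_J^2 .
\]
Since $|\kappa_l|\le C(2a)^{-l}$, the sum over $l$ is at most $Cw_J^2$ for small $\varepsilon$. Equations (\ref{flux}) and (\ref{wJ}) now give
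\[
\tau^2\le C\tau\,e^{-\xi\varepsilon N/2}+Ce^{-\varepsilon N}.
\]
As $\xi\le1$, it follows that $\tau\le Ce^{-\xi\varepsilon N/2}$. This proves Theorem 1.

\section{S5. Optimal level shifts for symmetric coupling}

We return to the original amplitudes $p_j$ and put $\Gamma=\Gamma^g+\Gamma^r$. We have $p^\dagger\Gamma^gp=|1-t|^2+R$, and Eq.~(\ref{balance}) gives $p^\dagger\Gamma p=2\,\mathrm{Re}(1-t)$. By the definition of $\eta$,
\[
R\le2\eta|1-t|-|1-t|^2\le\eta^2 .
\]

To attain this bound, note that for symmetric coupling $u=v^*$ and $G+K=\Omega-i\Gamma/2$, with $\Omega$, $\Gamma$ and $\Gamma^g$ real and symmetric. There is thus a real vector $f\neq0$ with $\Gamma^gf=\eta\Gamma f$. Since $2|v^\dagger f|^2=f^T\Gamma^gf>0$, we can scale $f$ so that $v^\dagger f=\eta e^{i\phi}$. Then $\Gamma^gf=2\eta\,\mathrm{Re}(e^{i\phi}v)$, and hence $\Gamma f=2\,\mathrm{Re}(e^{i\phi}v)$. Choose
\[
\delta+\Delta_j=\frac{(\Omega f)_j-\mathrm{Im}(e^{i\phi}v_j)}{f_j},
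\]
and remove any atom with $f_j=0$. Then $p=-ie^{-i\phi}f$ solves Eq.~(\ref{model}), as one checks by multiplying by $e^{i\phi}$ and separating real and imaginary parts. It gives $|r|=|v^Tf|=\eta$.

For $d=\pi/\beta$, take the trial vector defined by
\[
\sum_jp_je^{-ik(j-1)d}=e^{-i(N-1)kd/2}\,T_{N-1}\!\Big(\frac{\sin(kd/2)}{\sin(k_0d/2)}\Big),
\]
where $T_{N-1}$ is the Chebyshev polynomial. By its parity, the right side is a polynomial of degree $N-1$ in $e^{-ikd}$, so this defines $p$. Its modulus is at most one for $|k|\le k_0$, and Eq.~(\ref{rad}) gives $p^\dagger\Gamma^rp\le\Gamma'$. Evaluating it at $k=\pm\beta$ gives
\[
p^\dagger\Gamma^gp=\Gamma_{\rm 1D}\,T_{N-1}^2\big(1/\sin(k_0d/2)\big).
\]
Finally, $\eta/(1-\eta)$ is the maximum of $p^\dagger\Gamma^gp/p^\dagger\Gamma^rp$. The identities $T_m(\cosh\alpha)=\cosh m\alpha$ and $\mathrm{arcosh}(1/\sin\vartheta)=\mathrm{artanh}(\cos\vartheta)$ then yield Eq.~(\ref{cheb}) and complete the proof of Theorem 2.

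\end{document}
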